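\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\title{An $\mathrm{SO}(8)$ Lax Form for the $q$-Painlev\'e Equation of Type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park found a $3\times3$ Lax form of degree one for the $q$-Painlev\'e equation
of type $E_6^{(1)}$. We construct a Lax form of the same shape, with values in
$\mathrm{SO}(8)$, for the equation of type $E_8^{(1)}$. Its deformations give
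all translations of the affine Weyl group, and Park's Lax pair is a limit of it.
The construction works for $\mathrm{SO}(2n)$, $n\ge4$, and gives an explicit
system of order $2n-6$. As $q\to1$ we obtain an $\mathfrak{so}(8)$ Fuchsian Lax
form for the additive equation of type $E_8^{(1)}$.
\end{abstract}

\section{Introduction}

The most general $q$-Painlev\'e equation in Sakai's list \cite{Sa01} is the one
of type $E_8^{(1)}$, due to Ohta, Ramani and Grammaticos \cite{ORG}. Put
$\varphi_\kappa(\lambda)=\lambda+\kappa/\lambda$ and
$W(\lambda)=\lambda^{-4}\prod_{j=1}^8(\lambda-v_j)$. In the form of \cite{KNY},
the equation is the map
\[
T\colon\ (\kappa_1,\kappa_2,v_j;f,g)\to(\kappa_1/q,q\kappa_2,v_j;\bar f,\bar g),
\qquad \kappa_1^2\kappa_2^2=qv_1\cdots v_8,
\]
defined by
\begin{equation}\label{e8}
\begin{split}
\frac{\{f-\varphi_{\kappa_1}(\lambda)\}\{\bar f-\varphi_{\kappa_1/q}(\lambda)\}}
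{\{f-\varphi_{\kappa_1}(\tilde\lambda)\}\{\bar f-\varphi_{\kappa_1/q}(\tilde\lambda)\}}
&=\frac{W(\lambda)}{W(\tilde\lambda)}
\qquad\text{if }g=\varphi_{\kappa_2}(\lambda),\ \tilde\lambda=\frac{\kappa_2}{\lambda},\\
\frac{\{g-\varphi_{\kappa_2}(\lambda)\}\{\bar g-\varphi_{q\kappa_2}(\lambda)\}}
{\{g-\varphi_{\kappa_2}(\tilde\lambda)\}\{\bar g-\varphi_{q\kappa_2}(\tilde\lambda)\}}
&=\frac{W(\lambda)}{W(\tilde\lambda)}
\qquad\text{if }\bar f=\varphi_{\kappa_1/q}(\lambda),\ \tilde\lambda=\frac{\kappa_1}{q\lambda}.
\end{split}
\end{equation}

Matrix Lax forms of size two were found for type $D_5^{(1)}$ in \cite{JS} and
for type $E_6^{(1)}$ in \cite{Sa06}. Park \cite{Park} obtained the equation of
type $E_6^{(1)}$ from a $3\times3$ matrix of degree one in the spectral
variable. This is a $q$-analogue of the first of Boalch's Fuchsian systems
\cite{Bo}. Systems of degree one and arbitrary size are studied in
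\cite{LTX,Ma}. For type $E_8^{(1)}$ there are Yamada's second order scalar Lax
pair \cite{Y11} and the symmetric $2\times2$ Lax pair of Ormerod and Rains
\cite{OR}; see \cite{Ra} for the underlying geometry. More recent constructions
are the cluster reductions of \cite{BGMS} and Nobukawa's $3\times3$ system of
degree three with $E_8^{(1)}$ symmetry \cite{No}. In the differential case,
Noumi and Yamada \cite{NY} gave an $\mathfrak{so}(8)$ Lax pair for the sixth
Painlev\'e equation. To our knowledge, no Lax form with an orthogonal structure
group has been given for \eqref{e8}.

We extend Park's result to type $E_8^{(1)}$ by keeping the degree of her linear
equation and changing its structure group. We consider
\begin{equation}\label{lax}
\Psi(qz)=A(z)\Psi(z),\qquad A(z)=\frac{A_0-zA_\infty}{1-z}\in\mathrm{SO}(2n),
\qquad \operatorname{rank}(A_0-A_\infty)=2,
\end{equation}
together with a deformation equation $\bar\Psi(z)=B(z)\Psi(z)$, where $B(z)$ is
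also orthogonal. The compatibility condition is
\begin{equation}\label{comp}
B(qz)A(z)=\bar A(z)B(z).
\end{equation}
For $n=4$ we show that \eqref{comp} is equivalent to \eqref{e8}, with
$z^{1/2}B(z)$ of degree one. Moreover, the same linear equation gives a Lax pair
for every translation in $W(E_8^{(1)})$.

The proofs use a $2\times2$ matrix attached to \eqref{lax}, in the spirit of
Harnad's duality \cite{Ha}. On this matrix the deformation becomes an exchange
of two factors, of the kind used in \cite{OR}. Reading off the evolution at the
zeros of two polynomials is the method of \cite{KNY,Y17}. Our equations for
$n>4$ are multiplicative Garnier systems of the kind studied in \cite{OR,Y17}.
Thus the new object is the linear problem, and not the nonlinear equations. All
results concern generic values of the parameters and of the dependent variables.

Section~\ref{s2} treats \eqref{lax} for general $n$ and derives the evolution
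equations (Theorem~\ref{main}). Section~\ref{s3} treats $n=4$
(Theorems~\ref{thE8} and~\ref{thall}). In Section~\ref{s4} we recover Park's Lax
pair as a limit. In Section~\ref{s5} we let $q\to1$. Appendix~\ref{app} compares
changes of labels of the exponents with B\"acklund transformations.

\begin{Remark}
The group $\mathrm{SO}(8)$ is suggested by a parameter count, which is not used
in the proofs. Take a simply laced simple group, generic exponents at $0$ and
$\infty$, and singularities whose types add up to the dominant coweight
$\sum n_i\alpha_i^\vee$. The expected number of accessory parameters is
$2\sum(n_i-1)$; cf.\ \cite{EP,HM}. It equals two only if one $n_i$ is $2$ and
the others are $1$. Dominance then forces all neighbours of this node to be end
nodes, so the type is $A_1$, $A_2$, $A_3$ or $D_4$. The first two are the cases
of \cite{JS} and \cite{Park}, and the last is \eqref{lax} with $n=4$. A relation
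between $E_8$ and $D_4$ with two regular punctures and one minimal puncture is
also known in gauge theory \cite{CD,OSTY}.
\end{Remark}

\section{An $\mathrm{SO}(2n)$ matrix Lax form}\label{s2}

Fix $n\ge4$ and $h$ with $h^2=q$, and read $(qz)^{1/2}$ as $hz^{1/2}$. The
parameters are $u=(u_1,\dots,u_{2n})$ and $\sigma$, with
$\sigma^2=u_1\cdots u_{2n}$. We assume that $h,u_1,\dots,u_{2n}$ are
multiplicatively independent. We write
\[
x_i=u_i,\quad y_i=u_{n+i}\quad(1\le i\le n),\qquad w=u_{2n},\qquad
U(\lambda)=\prod_{j=1}^{2n}(\lambda-u_j),\qquad s(\lambda)=\lambda+\frac1\lambda,
\]
\[
S=\begin{bmatrix}0&I_n\\ I_n&0\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
For a $2n\times2n$ matrix put $M^*=SM^TS$, and call $M$ orthogonal if $M^*M=I$.
For a $2\times2$ matrix, $M^\sharp=-JM^TJ$ is the adjugate. Two equations
\eqref{lax} are \emph{conjugate} if they differ by conjugation with a constant
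orthogonal matrix.

\subsection{The linear equation}

Put $N=I-A_0^{-1}A_\infty$, so that $A(z)=A_0\bigl(I+\frac z{1-z}N\bigr)$. The
conditions in \eqref{lax} and our choice of exponents are as follows:
\begin{itemize}
\item[(i)] $A_0$ is orthogonal, $N^*=-N$, $N^2=0$ and $\operatorname{rank}N=2$;
\item[(ii)] the eigenvalues of $A_0$ are $x_i^{\pm1}$, and those of $A_\infty$
are $y_i^{\pm1}$.
\end{itemize}
By (i) we can write $N=k\,\Xi J\Xi^TS$, where $k\ne0$ and $\Xi$ is a $2n\times2$
matrix of rank two with $\Xi^TS\Xi=0$. Define the $2\times2$ matrices
\begin{equation}\label{K}
K(\lambda)=I-kJ\Xi^TS\bigl(I-\lambda A_0^{-1}\bigr)^{-1}\Xi,\qquad
\cK(\lambda)=\lambda^{-n}\det(\lambda-A_0)\,K(\lambda).
\end{equation}
Any other choice of $(k,\Xi)$ has the form $(k/\det C,\Xi C)$, and it replaces
$\cK$ by $C^{-1}\cK C$.

\begin{Lemma}\label{lemK}
The matrix $\cK$ is a Laurent polynomial $\lambda^nI+\dots+\lambda^{-n}I$, and
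\begin{equation}\label{Kprop}
\cK^\sharp(\lambda)=\cK(1/\lambda),\qquad
\det\cK(\lambda)=\sigma^{-2}U(\lambda)U(1/\lambda).
\end{equation}
Two equations satisfying {\rm(i)} and {\rm(ii)} whose matrices $\cK$ are similar
by a constant matrix are conjugate.
\end{Lemma}

\begin{proof}
The matrix $K$ has at most simple poles, at the eigenvalues of $A_0$, and
$K(0)=K(\infty)=I$. This gives the shape of $\cK$. Put
$M(\lambda)=\Xi^TS(I-\lambda A_0^{-1})^{-1}\Xi$. From $A_0^{-T}S=SA_0$ and
$(I-\lambda A_0)^{-1}+(I-\lambda^{-1}A_0^{-1})^{-1}=I$ we get
$M(\lambda)^T=-M(1/\lambda)$. Since $(JM)^\sharp=-JM^T$, the first identity
follows. The second follows from
\[
\det K(\lambda)=\det\bigl(I-N(I-\lambda A_0^{-1})^{-1}\bigr)
=\frac{\det(\lambda-A_\infty)}{\det(\lambda-A_0)}.
\]

For the last assertion we may assume that both equations have
$A_0=\diag(x_1,\dots,x_n,x_1^{-1},\dots,x_n^{-1})$, $k=1$ and the same $K$. Let
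$\xi_j^T$ be the $j$-th row of $\Xi$. The residue of $K$ at $x_i$ determines
$\xi_{n+i}\xi_i^T$, which is nonzero because $\det K$ has a pole there. So
$\Xi$ is determined up to
$(\xi_i,\xi_{n+i})\to(t_i\xi_i,t_i^{-1}\xi_{n+i})$. This is conjugation by a
diagonal orthogonal matrix.
\end{proof}

By \eqref{Kprop}, $\cK(1)$ and $\cK(-1)$ are scalar matrices, each known up to
sign. We fix the signs by
\begin{itemize}
\item[(iii)] $\cK(\pm1)=\sigma^{-1}U(\pm1)I$.
\end{itemize}
This is only a labelling convention. Indeed, $\sigma\to-\sigma$ changes both
signs, while $(u_1,\sigma)\to(1/u_1,\sigma/u_1)$ changes only the sign at
$\lambda=1$. Let $\cS(u,\sigma)$ be the set of matrices $A(z)$ satisfying
(i)--(iii).

\begin{Lemma}\label{lemconst}
Let $A,A'\in\cS(u,\sigma)$. A Laurent polynomial $B(z)$ in $z^{1/2}$ with
$B(qz)A(z)=A'(z)B(z)$ is constant.
\end{Lemma}

\begin{proof}
The lowest term $z^{j/2}B_j$ satisfies $h^jB_jA_0=A_0'B_j$. So $h^j$ is a ratio
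of two of the numbers $x_i^{\pm1}$, and hence $j=0$. The same argument at
$z=\infty$ applies to the highest term.
\end{proof}

\subsection{Coordinates}

Let $\eta$ span the kernel of $\cK(w)$, which has dimension one by
\eqref{Kprop}. The Laurent polynomial $\det[\eta,\cK(\lambda)\eta]$ has degree
at most $n-1$, is odd under $\lambda\to1/\lambda$, and vanishes at $w$. Hence
\begin{equation}\label{C1}
\det[\eta,\cK(\lambda)\eta]
=\text{const}\cdot(\lambda-1/\lambda)\,\{s(\lambda)-s(w)\}\,F(s(\lambda))
\end{equation}
for a polynomial $F$ of degree at most $n-3$. At the zeros of $F(s(\lambda))$
the vector $\eta$ is an eigenvector of $\cK(\lambda)$. We record the eigenvalues
in a second polynomial $G$.

From now on $F$ is monic of degree $n-3$, and $G$ is monic of degree $n-2$ with
$G(0)=\sigma$. Such pairs form an affine space of dimension $2n-6$. We call
$(F,G)$ \emph{admissible} if
$(\lambda-1/\lambda)F(s(\lambda))U(\lambda)U(1/\lambda)$ has only simple zeros
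and $G(\lambda)$ has no zero in common with $G(1/\lambda)F(s(\lambda))$. We say
that $A\in\cS(u,\sigma)$ \emph{has coordinates} $(F,G)$ if this pair is
admissible, \eqref{C1} holds with a nonzero constant, and
\begin{equation}\label{C2}
\cK(\lambda)\eta=\frac{U(\lambda)\,G(1/\lambda)}{\sigma\lambda^2\,G(\lambda)}\,\eta
\qquad\text{whenever }F(s(\lambda))=0.
\end{equation}

\begin{Lemma}\label{lemratio}
Suppose that $(\lambda-1/\lambda)F(s(\lambda))$ has simple zeros. Let $G_1$,
$G_2$ be monic of degree $n-2$ with the same nonzero constant term, and let
$G_1(\lambda)$ and $G_1(1/\lambda)$ have no common zero. If
$G_1(\lambda)G_2(1/\lambda)-G_1(1/\lambda)G_2(\lambda)$ vanishes at the zeros of
$F(s(\lambda))$, then $G_1=G_2$.
\end{Lemma}

\begin{proof}
The difference is a Laurent polynomial of degree at most $n-3$. It also vanishes
at $\pm1$, so it has $2n-4$ zeros and is identically zero. Hence $G_1$ divides
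$G_2$.
\end{proof}

\begin{Proposition}\label{propcoord}
The elements of $\cS(u,\sigma)$ which have coordinates form an open subset, and
their coordinates are unique. Two elements with the same coordinates are
conjugate.
\end{Proposition}

\begin{proof}
The polynomial $F$ is determined by \eqref{C1}. By \eqref{Kprop}, the conditions
\eqref{C2} at $\lambda$ and at $1/\lambda$ are equivalent. So \eqref{C2} is a
system of $n-3$ linear equations for the $n-3$ free coefficients of $G$. By
Lemma~\ref{lemratio} its determinant is nonzero at an element which has
coordinates. This proves the first sentence.

Let $\Phi(\lambda)$ be the right side of \eqref{C1} with constant $1$. In a
suitable basis $(\eta,\eta')$ we have
\[
\cK(\lambda)=\begin{bmatrix}a(\lambda)&e(\lambda)\\ \Phi(\lambda)&a(1/\lambda)\end{bmatrix},
\qquad a(\lambda)=\lambda^n+\sum_{|j|<n}a_j\lambda^j+\lambda^{-n}.
\]
Let $\tilde a$ come from a second element with the same coordinates. Then
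$a-\tilde a$ vanishes at $\pm1$ by (iii), at $w$ by the choice of $\eta$, and at
the zeros of $F(s(\lambda))$ by \eqref{C2}. Therefore
\[
a-\tilde a=(\lambda-1/\lambda)F(s(\lambda))(\lambda-w)(c_0+c_1/\lambda).
\]
The coefficient of $\lambda^{2n-1}$ in $\det\cK$ is $a_{n-1}+a_{1-n}$, and it is
the same for both elements. This gives $c_0+wc_1=0$, that is,
$a-\tilde a=c_0\Phi$. After adding a multiple of $\eta$ to $\eta'$ we have
$a=\tilde a$. The entry $e$ is then fixed by $\det\cK$, and Lemma~\ref{lemK}
applies.
\end{proof}

\subsection{An explicit form of the linear equation}

Put $\rho=\sigma/\prod_i(-x_i)$ and $\omega=1-\rho\neq0$. Let $X$ be an
$n\times n$ matrix with eigenvalues $x_i$, and let $\alpha$, $\beta$ be
$n\times2$ matrices with $\beta^T\alpha=I$. We set
\begin{gather}
Y=X(I-\omega\alpha\beta^T),\qquad p=\omega\alpha J\alpha^T,\qquad
r=-\omega\beta J\beta^T,\nonumber\\
A_0=\begin{bmatrix}X&Xp\\0&X^{-T}\end{bmatrix},\qquad
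A_\infty=\begin{bmatrix}Y&0\\Y^{-T}r&Y^{-T}\end{bmatrix},\label{block}\\
m(\lambda)=\beta^T(I-\lambda X^{-1})^{-1}\alpha,\qquad
\cL(\lambda)=\det(\lambda-X)\,\{I-\omega m(\lambda)\}.\label{L}
\end{gather}
Then $\cL=\lambda^nI+\dots+\sigma I$ is a polynomial, and
$\det\cL(\lambda)=\det(\lambda-X)\det(\lambda-Y)$. Put also
\begin{equation}\label{B0}
B^0(z)=\diag\bigl(z^{1/2}I_n,z^{-1/2}I_n\bigr),\qquad
\tilde A(z)=B^0(qz)A(z)B^0(z)^{-1},\qquad \lambda'=\frac1{q\lambda}.
\end{equation}
The next lemma is the key step. It says that $B^0$ exchanges two factors of
$\cK$.

\begin{Lemma}\label{lemfac}
Suppose that $Y$ has eigenvalues $y_i$. Then $A\in\cS(u,\sigma)$ and
$\tilde A\in\cS(hu,h^n\sigma)$. Their matrices \eqref{K} are
\begin{equation}\label{fac}
\cK(\lambda)=\sigma^{-1}\cL(\lambda)\cL^\sharp(1/\lambda),\qquad
\tilde\cK(h\lambda)=h^n\sigma^{-1}\cL^\sharp(\lambda')\cL(\lambda).
\end{equation}
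\end{Lemma}

\begin{proof}
The matrices \eqref{block} are orthogonal since $p$ and $r$ are skew, and they
satisfy (ii). Put $Z=I-\omega\alpha\beta^T$. Then
$Z^{-T}=I+\frac\omega\rho\beta\alpha^T$, $pZ^{-T}=p/\rho$, $Z^{-T}r=r/\rho$ and
$pr=\omega^2\alpha\beta^T$. Hence
\[
N=I-\begin{bmatrix}Z-pr/\rho&-p/\rho\\ r/\rho&Z^{-T}\end{bmatrix}
=\frac\omega\rho\,\Xi J\Xi^TS,\qquad
\Xi=\begin{bmatrix}\alpha\\ \beta J\end{bmatrix},\qquad
J\Xi^TS=\bigl[\beta^T,\ J\alpha^T\bigr].
\]
Since $J\Xi^TS\Xi=I+J^2=0$, condition (i) holds. Put
$R=(I-\lambda X^{-1})^{-1}$, $R'=(I-\lambda X^T)^{-1}$, $m=m(\lambda)$ and
$m'=m^\sharp(1/\lambda)$. We have $\alpha^TR'\beta=I-m(1/\lambda)^T$, and so
\[
J\alpha^TR'\beta J=m'-I,\qquad
(I-\lambda A_0^{-1})^{-1}=\begin{bmatrix}R&-Rp(R'-I)\\0&R'\end{bmatrix}.
\]
Substitution in \eqref{K} gives
\[
K(\lambda)=I-\frac\omega\rho\,(m+m'-I-\omega mm')
=\rho^{-1}(I-\omega m)(I-\omega m').
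\]
Clearing denominators, we obtain the first identity in \eqref{fac}.

The matrix $\tilde A(z)$ has the form \eqref{lax} with
\[
\tilde A_0=\begin{bmatrix}hX&0\\0&(hX)^{-T}\end{bmatrix}
\begin{bmatrix}I&0\\-r/\rho&I\end{bmatrix},\qquad
\tilde A_\infty=\begin{bmatrix}hY&-hXp\\0&(hY)^{-T}\end{bmatrix}.
\]
So its exponents are $(hx_i)^{\pm1}$ and $(hy_i)^{\pm1}$. Since
$\tilde A_0-\tilde A_\infty=\diag(hI,h^{-1}I)(A_0-A_\infty)$,
\[
\tilde N=\begin{bmatrix}I&0\\r/\rho&I\end{bmatrix}
\begin{bmatrix}I&p\\0&I\end{bmatrix}N=\rho N=\omega\,\Xi J\Xi^TS,
\]
because the product of the two triangular matrices sends $\Xi$ to $\rho\Xi$.
Now put $R'=(I-q\lambda X^T)^{-1}$ and $m'=m^\sharp(\lambda')$, and keep $R$ and
$m$. Again $J\alpha^TR'\beta J=m'-I$, and
\[
(I-h\lambda\tilde A_0^{-1})^{-1}=\begin{bmatrix}R&0\\R'r(R-I)/\rho&R'\end{bmatrix}.
\]
Therefore
\[
\tilde K(h\lambda)=I-\omega(m+m'-I)+\frac{\omega^2}\rho(m'-I)(m-I)
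=\rho^{-1}(I-\omega m')(I-\omega m),
\]
which gives the second identity. In both cases (iii) follows from
$\cL\cL^\sharp=\cL^\sharp\cL=U\cdot I$.
\end{proof}

We now construct $X$, $\alpha$, $\beta$ from a generic pair $(F,G)$. The zeros
$\gamma$ of a generic $G$ are simple, and the product of two of them (equal or
not) is never $1$ or $1/q$. Define polynomials $b$ and $c$, of degrees at most
$n-2$ and $n-3$, by interpolation at these $n-2$ zeros and at $1/w$:
\begin{equation}\label{bc}
b(\gamma)=-\frac{(\gamma-1/\gamma)F(s(\gamma))}{G(1/\gamma)},\quad
c(\gamma)=-\frac{U(\gamma)}{\gamma^2(\gamma-w)b(\gamma)},\quad
b(1/w)=-\frac{w^2U(1/w)}{(1/w-w)c(1/w)}.
\end{equation}
The numbers $s(\gamma)$ are distinct. So the values $F(s(\gamma))$, and with
them the polynomial $c$, are generic up to a common factor. In particular
$c(1/w)\ne0$. By \eqref{bc},
\[
d(\lambda)=\frac{U(\lambda)/(\lambda-w)+\lambda^2b(\lambda)c(\lambda)}
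{(\lambda-1/w)G(\lambda)}
\]
is a monic polynomial of degree $n$ with $d(0)=\sigma$. We put
\begin{equation}\label{Lexp}
\cL(\lambda)=\begin{bmatrix}\ell(\lambda)&\lambda b(\lambda)\\
\lambda(\lambda-w)c(\lambda)&d(\lambda)\end{bmatrix},\qquad
\ell(\lambda)=(\lambda-w)(\lambda-1/w)G(\lambda).
\end{equation}
Then $\cL=\lambda^nI+\dots+\sigma I$ and $\det\cL=U$. So $\cL(x_i)$ has rank
one. We take $X=\diag(x_1,\dots,x_n)$, and define the rows $\alpha_i^T$,
$\beta_i^T$ of $\alpha$, $\beta$ by
\begin{equation}\label{ab}
\beta_i\alpha_i^T=\frac{\cL(x_i)}{\omega x_i\prod_{j\ne i}(x_i-x_j)}.
\end{equation}
By partial fractions, \eqref{Lexp} equals \eqref{L}. Setting $\lambda=0$ gives
$\beta^T\alpha=I$, and $\det\cL=U$ shows that $Y$ has eigenvalues $y_i$. Let
$A(z;F,G)\in\cS(u,\sigma)$ be the resulting matrix \eqref{lax}, \eqref{block}.

\begin{Proposition}\label{propform}
For generic $(F,G)$, the matrix $A(z;F,G)$ has coordinates $(F,G)$.
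\end{Proposition}

\begin{proof}
Let $e_1$, $e_2$ be the standard basis. We have $\cL(w)e_1=0$, and
$\cL(1/w)e_1$ is a nonzero multiple of $e_2$. So \eqref{fac} shows that
$\eta=e_2$, and
\[
\sigma\det[e_2,\cK(\lambda)e_2]
=\{s(\lambda)-s(w)\}\{G(\lambda)b(1/\lambda)-G(1/\lambda)b(\lambda)\}.
\]
The last factor is $\lambda-1/\lambda$ times a polynomial in $s(\lambda)$ of
degree at most $n-3$. By \eqref{bc} this polynomial agrees with $F$ at the $n-2$
points $s(\gamma)$, so it equals $F$. This proves \eqref{C1}. Next suppose that
$\cK(\lambda)e_2=\mu e_2$. The $(2,2)$ entry of
$\cL^\sharp(\lambda)\cK(\lambda)=\sigma^{-1}U(\lambda)\cL^\sharp(1/\lambda)$ is
$\mu\,\ell(\lambda)=\sigma^{-1}U(\lambda)\ell(1/\lambda)$, which is \eqref{C2}.
\end{proof}

Thus, up to conjugation, the pairs $(F,G)$ parametrize a nonempty open subset of
$\cS(u,\sigma)$. The equation \eqref{lax} has $2n-6$ accessory parameters there.

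\subsection{The deformation $T$}

We consider the deformation
\[
T\colon\ (u_1,\dots,u_{2n},\sigma;F,G)\to(hu_1,\dots,hu_{2n},h^n\sigma;\bar F,\bar G).
\]
Put $V(\lambda)=U(\lambda)(\lambda-w/q)/(\lambda-w)$, and recall that
$\lambda'=1/(q\lambda)$.

\begin{Theorem}\label{main}
The equations
\begin{align}
F(s(\lambda))\,\bar F(s(h\lambda))
&=C\,\frac{V(\lambda)\,G(1/\lambda)\,G(\lambda')}
{\lambda^2(\lambda-1/\lambda)(\lambda-\lambda')}
&&\text{for }G(\lambda)=0,\label{E1}\\
\frac{G(\lambda)\,\bar G(h\lambda)}{G(\lambda')\,\bar G(h\lambda')}
&=\Bigl(\frac{\lambda'}{\lambda}\Bigr)^{2}\frac{V(\lambda)}{V(\lambda')}
&&\text{for }\bar F(s(h\lambda))=0,\label{E2}
\end{align}
where the constant $C$ makes $\bar F$ monic, define a birational map
$(F,G)\mapsto(\bar F,\bar G)$.

Let $(F,G)$ be generic, $A=A(z;F,G)$ and $\bar A\in\cS(hu,h^n\sigma)$. The
compatibility condition \eqref{comp} holds for some orthogonal Laurent
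polynomial $B(z)$ in $z^{1/2}$ if and only if $\bar A$ has the coordinates
$(\bar F,\bar G)$ given by \eqref{E1}, \eqref{E2}. In that case $B(z)$ is a
constant orthogonal matrix times $B^0(z)$.
\end{Theorem}

\begin{proof}
Fix a generic $G$. Up to scale, $F$ is given by its values at the $n-2$ distinct
points $s(\gamma)$, and $\bar F$ by its values at the $n-2$ distinct points
$s(h\gamma)$. In these coordinates \eqref{E1} is the inversion of all
coordinates followed by a rescaling, so it is birational.

Now fix a generic $\bar F$. Choose zeros $\lambda_1,\dots,\lambda_{n-3}$ of
$\bar F(s(h\lambda))$, one from each pair $\{\lambda,\lambda'\}$. Apply
Lemma~\ref{lemratio} to $h^{n-2}G(\zeta/h)$ and to $\bar G(\zeta)$, as
polynomials in $\zeta$. It shows that the maps
$G\mapsto(G(\lambda_i)/G(\lambda_i'))_i$ and
$\bar G\mapsto(\bar G(h\lambda_i)/\bar G(h\lambda_i'))_i$ are generically
injective. Hence they are birational onto $\C^{n-3}$, and \eqref{E2} is
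birational too. In particular $(\bar F,\bar G)$ is generic when $(F,G)$ is.

We claim that the matrix $\tilde A$ of \eqref{B0} has coordinates
$(\bar F,\bar G)$. By \eqref{fac}, the kernel of $\tilde\cK(hw)$ is spanned by
$e_1$, and
\begin{gather*}
h^{-n}\sigma\det[e_1,\tilde\cK(h\lambda)e_1]=(\lambda-w)(\lambda'-w)\,\Theta(\lambda),\\
\Theta(\lambda)=\lambda(\lambda'-1/w)G(\lambda')c(\lambda)
-\lambda'(\lambda-1/w)G(\lambda)c(\lambda').
\end{gather*}
Here $(\lambda-w)(\lambda'-w)=-(w/h)\{s(h\lambda)-s(hw)\}$. Comparing with
\eqref{C1}, we get $\Theta(\lambda)=(\lambda-\lambda')\tilde F(s(h\lambda))$
with $\deg\tilde F\le n-3$. We use the identity
\begin{equation}\label{id}
\lambda(\lambda'-1/w)=-(\lambda-w/q)/w.
\end{equation}
At a zero $\gamma$ of $G$, \eqref{bc} and \eqref{id} give
\[
\Theta(\gamma)=-\frac{V(\gamma)\,G(1/\gamma)\,G(\gamma')}
{w\gamma^2(\gamma-1/\gamma)F(s(\gamma))}.
\]
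So $\tilde F$ is a nonzero multiple of the solution $\bar F$ of \eqref{E1}.

At a zero of $\bar F(s(h\lambda))$, write
$\tilde\cK(h\lambda)e_1=\tilde\mu e_1$. The $(1,1)$ entry of
$\cL(\lambda')\tilde\cK(h\lambda)=h^n\sigma^{-1}U(\lambda')\cL(\lambda)$,
together with \eqref{id}, gives
\[
\tilde\mu=\frac{h^n}\sigma\,U(\lambda')\frac{\ell(\lambda)}{\ell(\lambda')}
=\frac{h^n}\sigma\,U(\lambda)\,\frac{\lambda}{\lambda'}\,
\frac{V(\lambda')\,G(\lambda)}{V(\lambda)\,G(\lambda')}.
\]
On the other hand $(h\lambda)^2=\lambda/\lambda'$, so \eqref{C2} for the
parameters $(hu,h^n\sigma)$ reads
\[
\tilde\mu=\frac{h^n}\sigma\,U(\lambda)\,\frac{\lambda'}{\lambda}\,
\frac{\bar G(h\lambda')}{\bar G(h\lambda)}.
\]
The equality of these two expressions is \eqref{E2}. This proves the claim.

If $\bar A$ has coordinates $(\bar F,\bar G)$, it is conjugate to $\tilde A$ by
Proposition~\ref{propcoord}, and \eqref{comp} follows. Conversely, suppose that
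\eqref{comp} holds. Then $B(z)B^0(z)^{-1}$ transforms $\tilde A$ into $\bar A$,
and it is constant by Lemma~\ref{lemconst}.
\end{proof}

\begin{Remark}
In an arbitrary gauge the deformation matrix is
\begin{equation}\label{BP}
B(z)=z^{1/2}P+z^{-1/2}(I-P).
\end{equation}
Here $P$ is the projection onto the span of the eigenvectors of $A_0$ for the
$x_i$, along the span of the eigenvectors of $A_\infty$ for the $y_i^{-1}$.
\end{Remark}

\section{The $q$-Painlev\'e equation of type $E_8^{(1)}$}\label{s3}

From now on $n=4$. We write
\begin{equation}\label{fg}
F(s)=s-f,\qquad G(\lambda)=\lambda^2-g\lambda+\sigma
=\lambda\{\varphi_\sigma(\lambda)-g\},
\end{equation}
and $A(z;f,g)=A(z;F,G)$. The equation \eqref{e8} is invariant under the scaling
$(\kappa_i,v_j;f,g)\to(t^2\kappa_i,tv_j;tf,tg)$. We use this scaling to keep
$\kappa_1=1$, and we identify
\begin{equation}\label{par}
\kappa_2=\sigma,\qquad v_j=u_j\quad(1\le j\le7),\qquad v_8=u_8/q.
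\end{equation}

\begin{Theorem}\label{thE8}
For $n=4$, the equations \eqref{E1}, \eqref{E2} are the $q$-Painlev\'e equation
\eqref{e8}, followed by the scaling with $t=h$. Hence \eqref{lax} and
\eqref{BP} form an $\mathrm{SO}(8)$ Lax pair for \eqref{e8}.
\end{Theorem}

\begin{proof}
By \eqref{par}, $\kappa_2^2=qv_1\cdots v_8$ and
$V(\lambda)=\lambda^4W(\lambda)$. Let $\lambda$ be a zero of $G$. The other zero
is $\sigma/\lambda$, so
\[
G(1/\lambda)\,G(\lambda')
=(1-\sigma)(1/q-\sigma)\,\lambda^{-2}(\lambda-1/\lambda)(\lambda-\lambda').
\]
Also $s(h\lambda)=h\varphi_{1/q}(\lambda)$. Thus \eqref{E1} says that
$\{f-\varphi_1(\lambda)\}\{\bar f/h-\varphi_{1/q}(\lambda)\}/W(\lambda)$ takes
the same value at both zeros of $G$. This is the first equation of \eqref{e8},
with $\bar f/h$ in place of $\bar f$.

Next, $\bar G(h\lambda)=q\lambda\{\varphi_{q\sigma}(\lambda)-\bar g/h\}$.
Substitute this and \eqref{fg} in \eqref{E2}. The factor $(\lambda/\lambda')^2$
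cancels from the two sides, and we obtain the second equation of \eqref{e8},
with $\bar g/h$ in place of $\bar g$. Finally, the scaling with $t=h$ takes
$(1/q,q\sigma,v_j)$ to $(1,h^4\sigma,hv_j)$.
\end{proof}

The map $T$ is one element of the translation subgroup of $W(E_8^{(1)})$, in its
standard birational representation \cite{KNY,Y11}. This subgroup is the lattice
\[
Q=\Bigl\{m\in\Z^8\cup\bigl(\Z+\tfrac12\bigr)^8:\ m_1+\dots+m_8\in2\Z\Bigr\},
\]
and $T$ corresponds to $(\frac12,\dots,\frac12)$; see Appendix~\ref{app}. Let
$T_m$ be the translation by $m\in Q$. After scaling, it acts on the parameters by
\[
u_j\to q^{m_j}u_j,\qquad \sigma\to q^{(m_1+\dots+m_8)/2}\sigma.
\]

\begin{Theorem}\label{thall}
Let $m\in Q$, let $(f,g)$ be generic, and let $A=A(z;f,g)$ and
$\bar A\in\cS(T_m(u,\sigma))$. Then \eqref{comp} holds for some orthogonal
Laurent polynomial $B(z)$ in $z^{1/2}$ if and only if $\bar A$ has coordinates
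$T_m(f,g)$.
\end{Theorem}

\begin{proof}
Let $\mathcal I\subset\{1,\dots,7\}$ have an even number of elements. Consider
the change of labels
\begin{equation}\label{flip}
u_j\to1/u_j\quad(j\in\mathcal I),\qquad
\sigma\to\sigma\Big/\prod_{j\in\mathcal I}u_j.
\end{equation}
It preserves $U(\pm1)/\sigma$, so it does not change the set $\cS(u,\sigma)$.
By Lemma~\ref{lemflip}, its effect on the coordinates is the element
$w_{\mathcal I}\in W(E_8^{(1)})$ which changes the signs of the $m_j$ with
$j\in\mathcal I$.

Apply Theorem~\ref{thE8} with the new labels and then return to the old ones.
This realizes $w_{\mathcal I}Tw_{\mathcal I}=T_{m(\mathcal I)}$ by a matrix of
the form \eqref{BP}. Here $m(\mathcal I)_j$ is $-\frac12$ for $j\in\mathcal I$
and $\frac12$ otherwise.

The vectors $m(\mathcal I)$ generate $Q$. Indeed, let $e_1,\dots,e_8$ be the
unit vectors. The differences of the $m(\mathcal I)$ include all $e_i+e_j$ with
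$i<j\le7$. Together with $2m(\varnothing)=e_1+\dots+e_8$, these generate the
integer vectors in $Q$. Adding $m(\varnothing)$ gives all of $Q$.

The maps $T_{m(\mathcal I)}$ are birational, and $B^{-1}=B^*$ is again a Laurent
polynomial. So a product of the matrices above and their inverses transforms $A$
into an element with coordinates $T_m(f,g)$. Both implications now follow from
Proposition~\ref{propcoord} and Lemma~\ref{lemconst}, as in the proof of
Theorem~\ref{main}.
\end{proof}

For $m=m(\mathcal I)$, the matrix $P$ in \eqref{BP} is the projection onto the
eigenvectors of $A_0$ for the $x_i^{2m_i}$, along the eigenvectors of $A_\infty$
for the $y_i^{-2m_{4+i}}$.

\section{Degeneration to the $3\times3$ Lax form}\label{s4}

We recall the Lax pair of \cite[Section~2.1]{Park}, transposed so as to act on
column vectors. Its coefficient is a $3\times3$ matrix $M(z)=X_3-zY_3$. The
matrices $X_3$ and $Y_3$ have eigenvalues $x_1,x_2,x_3$ and $y_1,y_2,y_3$ (in
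Park's notation, $b_jd_j$ and $-d_j$). After rescaling $z$, the eigenvalues of
$X_3^{-1}Y_3$ are $1$, $\rho$, $\rho'$. The deformation which gives the equation
of type $E_6^{(1)}$ multiplies $x_1$, $x_2$, $y_1$, $y_3$ by $q$. Its matrix has
degree one, and its determinant is proportional to $z^2$.

By the compatibility condition at $z=0$, the constant term of this matrix kills
the eigenvectors of $X_3$ for $x_1$ and $x_2$. By the condition at $z=\infty$,
its leading term kills the eigenvector of $Y_3$ for $y_2$. These two subspaces
are therefore complementary. Up to a constant left factor, the matrix is
\[
B_3(z)=zP_3+I-P_3,
\]
where $P_3$ is the projection onto the first subspace along the second.

\begin{Proposition}\label{propPark}
Let $M(z)$ be generic. There is a family $A^t(z)$ of $\mathrm{SO}(8)$ matrices
\eqref{lax} with the following property. Let $B^t(z)$ be the matrix \eqref{BP}
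for $m=\frac12(1,1,-1,1,1,-1,1,1)$. As $t\to\infty$,
\[
t^{-1}(1-z)A^t(z)\to M(z)\oplus0,\qquad z^{1/2}B^t(z)\to B_3(z)\oplus B'(z),
\]
where $B'(z)$ is an invertible $5\times5$ matrix. Consequently
\[
t^{-1}(1-z)B^t(qz)A^t(z)B^t(z)^{-1}\to h^{-1}B_3(qz)M(z)B_3(z)^{-1}\oplus0.
\]
\end{Proposition}

\begin{proof}
Choose a basis with $X_3^{-1}Y_3=\diag(1,\rho,\rho')$. Take a generic $x_4$ and
put
\[
y_4=\frac{\rho x_4}{\rho'},\quad
\theta=x_4\Bigl(\rho'+\frac\rho{\rho'}-1-\rho\Bigr),\quad
X=\begin{bmatrix}X_3&X_3e_3\\0&x_4\end{bmatrix},\quad
Y=\begin{bmatrix}Y_3&0\\ \theta e_3^T&y_4\end{bmatrix}.
\]
Then $X^{-1}Y$ is the direct sum of $\diag(1,\rho)$ and a $2\times2$ matrix with
trace $1+\rho$ and determinant $\rho$. Hence $X^{-1}Y=I-\omega\alpha\beta^T$
with $\beta^T\alpha=I$, and \eqref{block} defines a matrix $A(z)$ as in
Lemma~\ref{lemfac}.

Write $\C^8=V_+\oplus V_0\oplus V_-$, where the summands are spanned by
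$\{e_1,e_2,e_3\}$, $\{e_4,e_8\}$ and $\{e_5,e_6,e_7\}$. In this decomposition
$A_0$ is block upper triangular and $A_\infty$ is block lower triangular. The
first diagonal block of $A_0-zA_\infty$ is $M(z)$. Let $D$ be the orthogonal
matrix equal to $t^{1/2}$, $1$, $t^{-1/2}$ on $V_+$, $V_0$, $V_-$, and put
$A^t=DAD$. It is conjugate to $D^2A$, which has the form \eqref{block} with the
same $\alpha$ and $\beta$. Its parameters are
$(tx_1,tx_2,tx_3,x_4,ty_1,ty_2,ty_3,y_4)$. The first limit is now clear.

The diagonal blocks of $A_0^t$ and $A_\infty^t$ have orders $t$, $1$, $t^{-1}$.
Their off-diagonal blocks of types $(+,0)$, $(+,-)$, $(0,-)$, or the transposed
types, have orders at most $t^{1/2}$, $1$, $t^{-1/2}$. Solving the triangular
eigenvector equations shows that each eigenvector equals an eigenvector of a
diagonal block up to $O(t^{-1/2})$. So the image and the kernel of $P$ tend to
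direct sums of subspaces of $V_+$, $V_0$, $V_-$. In $V_+$ these are the image
and the kernel of $P_3$. In $V_-$ they are the annihilators of those two spaces,
and in $V_0$ they are $\C e_4$ and $\C e_8$. All three pairs are complementary.
Hence $P$ tends to a block diagonal projection with first block $P_3$, which
gives the second limit.
\end{proof}

Thus both matrices of Park's Lax pair are limits of the $\mathrm{SO}(8)$ Lax
pair. The factor $h^{-1}$ comes from the scalar gauge $z^{-1/2}$.

\section{Continuous limit}\label{s5}

Let $1,a_1,\dots,a_8$ be linearly independent over $\mathbb Q$, and let
$k=\frac12(a_1+\dots+a_8)$. We put
\[
h=e^{\varepsilon/2},\quad u_j=e^{\varepsilon a_j},\quad \sigma=e^{\varepsilon k},\quad
f=2+\varepsilon^2f_0,\quad g=e^{\varepsilon k/2}(2+\varepsilon^2g_0).
\]
We let $\varepsilon\to0$ along a sequence for which $h,u_1,\dots,u_8$ are
multiplicatively independent, and take $(f_0,g_0)$ outside a countable union of
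curves. Put $W_0(\nu)=(\nu-a_8+1)\prod_{j=1}^7(\nu-a_j)$.

\begin{Proposition}
In a suitable gauge, the equation \eqref{lax} with $A=A(z;f,g)$ tends to
\begin{equation}\label{fuchs}
\frac{d\Psi}{dz}=\Bigl(\frac{R_0}z+\frac{R_1}{1-z}\Bigr)\Psi,\qquad
R_0,R_1\in\mathfrak{so}(8),\quad R_1^2=0,\quad \operatorname{rank}R_1=2.
\end{equation}
The eigenvalues of $R_0$ are $\pm a_1,\dots,\pm a_4$, and those of $R_0-R_1$ are
$\pm a_5,\dots,\pm a_8$. The Schlesinger transformation $\bar\Psi=B^0(z)\Psi$
takes \eqref{fuchs} to a conjugate of the equation with data
$(a_j+\frac12;\bar f_0,\bar g_0)$, where
\begin{equation}\label{de8}
\begin{split}
\frac{\{f_0-\nu^2\}\{\bar f_0-(\nu+\frac12)^2\}}
{\{f_0-\tilde\nu^2\}\{\bar f_0-(\tilde\nu+\frac12)^2\}}
&=\frac{W_0(\nu)}{W_0(\tilde\nu)}
\quad\text{if }g_0=(\nu-\tfrac k2)^2,\ \tilde\nu=k-\nu,\\
\frac{\{g_0-(\nu-\frac k2)^2\}\{\bar g_0-(\nu-\frac{k+1}2)^2\}}
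{\{g_0-(\tilde\nu-\frac k2)^2\}\{\bar g_0-(\tilde\nu-\frac{k+1}2)^2\}}
&=\frac{W_0(\nu)}{W_0(\tilde\nu)}
\quad\text{if }\bar f_0=(\nu+\tfrac12)^2,\ \tilde\nu=-1-\nu.
\end{split}
\end{equation}
\end{Proposition}

Up to shifts of the dependent variables, \eqref{de8} is the additive Painlev\'e
equation of type $E_8^{(1)}$ in the form of \cite{KNY}.

\begin{proof}
Put $\lambda=e^{\varepsilon\nu}$. Then
$\varepsilon^{-2}F(s(\lambda))\to\nu^2-f_0$ and
$\varepsilon^{-2}G(\lambda)\to(\nu-k/2)^2-g_0$. The interpolation nodes in
\eqref{bc} have distinct limits in the variable $\nu$. Hence
$\varepsilon^{-1}b$, $\varepsilon^{-6}c$ and $\varepsilon^{-4}d$ converge to
polynomials in $\nu$. Here the limit of $\varepsilon^{-6}c(1/w)$ is nonzero for
generic $f_0$, by the argument after \eqref{bc}.

Conjugate $\cL$ by $\diag(\varepsilon^3,1)$; this changes $A$ only by a diagonal
orthogonal conjugation. Then $\varepsilon^{-4}\cL$ converges to a matrix with
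determinant $\prod_j(\nu-a_j)$. Since $\omega/\varepsilon$ has a nonzero limit,
the right sides of \eqref{ab} converge to matrices of rank one. So we can choose
$\alpha$ and $\beta$ convergent, locally uniformly in generic $(f_0,g_0)$. By
\eqref{block},
\[
A(z)=I+\varepsilon\Bigl(R_0+\frac{zR_1}{1-z}\Bigr)+o(\varepsilon),\qquad
R_0=\lim\frac{A_0-I}\varepsilon,\quad R_1=\lim\frac N\varepsilon.
\]
This gives \eqref{fuchs} and the stated eigenvalues. In the same way, $\tilde A$
tends to the transform of \eqref{fuchs} by $B^0$.

The equations \eqref{e8} are fractional linear in $\bar f$ and in $\bar g$. In
the new variables their coefficients converge to those of \eqref{de8}. Hence
$(\bar f_0,\bar g_0)$ converges to the solution of \eqref{de8}. By
Theorem~\ref{main} there are orthogonal matrices $C_\varepsilon$ which conjugate
$\tilde A$ into $A(z;\bar f,\bar g)$. A subsequence of
$C_\varepsilon/\|C_\varepsilon\|$ tends to a nonzero intertwiner $C$ of the two
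limit equations, and $C^*C$ is scalar. It remains to show that $C$ is
invertible. For this it suffices that every equation \eqref{fuchs} with such
exponents is irreducible.

Let $E$ be a proper nonzero subspace invariant under $R_0$ and $R_1$. The traces
of $R_0$ and $R_0-R_1$ on $E$ agree. By the independence of the exponents, the
eigenvalues of $R_0$ on $E$ occur in pairs $\pm a_i$. So $E$ is nondegenerate and
$\C^8=E\oplus E^\perp$. The skew operator $R_1$ has even rank on each summand,
so it vanishes on one of them. Then $R_0$ and $R_0-R_1$ have a common
eigenvalue, which is a contradiction.
\end{proof}

\appendix
\section{Changes of labels and the root lattice}\label{app}

We recall the facts on the birational representation of $W(E_8^{(1)})$ that were
used in Section~\ref{s3}; see \cite{KNY,Y11} and \cite[Section~2.4]{STY}. Let
$H_1,H_2,E_1,\dots,E_8$ be the usual basis of the Picard lattice. The roots are
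taken modulo the null root, with the sign of the intersection form reversed.
Then the vectors $e_j=\frac12H_1-E_j$ are orthonormal, and the root lattice
is~$Q$. Up to scaling, $T$ is the translation along
$H_1-H_2=(\frac12,\dots,\frac12)$.

The reflection in $e_i-e_j$ exchanges $v_i$ and $v_j$ and fixes $f$, $g$. Let
$\kappa_1=1$ and $\kappa_2=\sigma$. The reflection in $e_i+e_j=H_1-E_i-E_j$
sends $(v_i,v_j,\sigma)$ to $(1/v_j,1/v_i,\sigma')$, where
$\sigma'=\sigma/(v_iv_j)$. It fixes $f$, and it sends $g$ to the solution $g'$ of
\begin{equation}\label{refl}
\frac{g'-\varphi_{\sigma'}(1/v_j)}{g'-\varphi_{\sigma'}(1/v_i)}
=\frac{\{g-\varphi_\sigma(v_i)\}\{f-s(v_j)\}}{\{g-\varphi_\sigma(v_j)\}\{f-s(v_i)\}}.
\end{equation}
Let $w_{\{i,j\}}$ be the product of these two reflections. For a subset
$\mathcal I$ with an even number of elements, let $w_{\mathcal I}$ be the
product of such elements over a partition of $\mathcal I$ into pairs.

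\begin{Lemma}\label{lemflip}
Let $\mathcal I\subset\{1,\dots,7\}$ have an even number of elements, and let
$A$ have generic coordinates $(f,g)$. After the change of labels \eqref{flip},
its coordinates are $w_{\mathcal I}(f,g)$.
\end{Lemma}

\begin{proof}
It suffices to treat $\mathcal I=\{i,j\}$. Then $v_i=u_i$ and $v_j=u_j$ by
\eqref{par}. The change of labels does not affect $\cK$ or $w=u_8$, so it fixes
$\eta$ and $f$. It multiplies $U(\lambda)/\sigma$ by
$(u_i\lambda-1)(u_j\lambda-1)/\{(\lambda-u_i)(\lambda-u_j)\}$. By \eqref{C2},
for $f=s(\lambda)$ the new coordinate $g'$ is given by
\begin{equation}\label{gprime}
\frac{g'-\varphi_{\sigma'}(\lambda)}{g'-\varphi_{\sigma'}(1/\lambda)}
=\frac{g-\varphi_\sigma(\lambda)}{g-\varphi_\sigma(1/\lambda)}\cdot
\frac{(u_i\lambda-1)(u_j\lambda-1)}{(\lambda-u_i)(\lambda-u_j)}.
\end{equation}
For fixed $f$, both \eqref{refl} and \eqref{gprime} define M\"obius
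transformations $g\mapsto g'$. Using
$\varphi_\kappa(a)-\varphi_\kappa(b)=(a-b)(a-\kappa/b)/a$, one checks that both
send
\[
\varphi_\sigma(\lambda)\mapsto\varphi_{\sigma'}(\lambda),\qquad
\varphi_\sigma(1/\lambda)\mapsto\varphi_{\sigma'}(1/\lambda),\qquad
\varphi_\sigma(u_j)\mapsto\varphi_{\sigma'}(1/u_i).
\]
They agree at three points, so they are equal.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGMS} Bershtein M., Gavrylenko P., Marshakov A., Semenyakin M., Cluster
reductions, mutations, and $q$-Painlev\'e equations, arXiv:2411.00325.

\bibitem{Bo} Boalch P., Quivers and difference Painlev\'e equations, in Groups
and Symmetries, \emph{CRM Proc. Lecture Notes}, Vol.~47, Amer. Math. Soc., 2009,
25--51.

\bibitem{CD} Chacaltana O., Distler J., Tinkertoys for the $D_N$ series,
arXiv:1106.5410.

\bibitem{EP} Elliott C., Pestun V., Multiplicative Hitchin systems and
supersymmetric gauge theory, \emph{Selecta Math. (N.S.)} \textbf{25} (2019), 64.

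\bibitem{Ha} Harnad J., Dual isomonodromic deformations and moment maps to loop
algebras, \emph{Comm. Math. Phys.} \textbf{166} (1994), 337--365.

\bibitem{HM} Hurtubise J., Markman E., Elliptic Sklyanin integrable systems for
arbitrary reductive groups, \emph{Adv. Theor. Math. Phys.} \textbf{6} (2002),
873--978.

\bibitem{JS} Jimbo M., Sakai H., A $q$-analog of the sixth Painlev\'e equation,
\emph{Lett. Math. Phys.} \textbf{38} (1996), 145--154.

\bibitem{KNY} Kajiwara K., Noumi M., Yamada Y., Geometric aspects of Painlev\'e
equations, \emph{J.~Phys.~A} \textbf{50} (2017), 073001.

\bibitem{LTX} Lin J., Tang Q., Xu X., Monodromy and isomonodromy for linear
$q$-difference systems with coefficient matrix $Ax+B$, arXiv:2608.29520.

\bibitem{Ma} Ma Y., Isomonodromic deformations for linear $q$-difference systems
of degree one, arXiv:2609.02952.

\bibitem{No} Nobukawa T., A $3\times3$ linear $q$-difference system with
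$E_8^{(1)}$-symmetry, arXiv:2601.06070.

\bibitem{NY} Noumi M., Yamada Y., A new Lax pair for the sixth Painlev\'e
equation associated with $\widehat{\mathfrak{so}}(8)$, in Microlocal Analysis
and Complex Fourier Analysis, World Scientific, 2002, 238--252.

\bibitem{OSTY} Ohmori K., Shimizu H., Tachikawa Y., Yonekura K., 6d
$\mathcal N=(1,0)$ theories on $T^2$ and class S theories: part~I,
\emph{J.~High Energy Phys.} \textbf{2015} (2015), no.~7, 014.

\bibitem{ORG} Ohta Y., Ramani A., Grammaticos B., An affine Weyl group approach
to the eight-parameter discrete Painlev\'e equation, \emph{J.~Phys.~A}
\textbf{34} (2001), 10523--10532.

\bibitem{OR} Ormerod C.M., Rains E.M., Commutation relations and discrete
Garnier systems, \emph{SIGMA} \textbf{12} (2016), 110.

\bibitem{Park} Park K., A $3\times3$ Lax form for the $q$-Painlev\'e equation of
type $E_6$, \emph{SIGMA} \textbf{19} (2023), 094, arXiv:2211.16706.

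\bibitem{Ra} Rains E.M., Generalized Hitchin systems on rational surfaces,
arXiv:1307.4033.

\bibitem{Sa01} Sakai H., Rational surfaces associated with affine root systems
and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} \textbf{220}
(2001), 165--229.

\bibitem{Sa06} Sakai H., Lax form of the $q$-Painlev\'e equation associated with
the $A_2^{(1)}$ surface, \emph{J.~Phys.~A} \textbf{39} (2006), 12203--12210.

\bibitem{STY} Sato C., Takemura K., Yamashita O., Reducibility of symmetry on
$q$-Painlev\'e equations, arXiv:2609.02927.

\bibitem{Y11} Yamada Y., Lax formalism for $q$-Painlev\'e equations with affine
Weyl group symmetry of type $E_n^{(1)}$, \emph{Int. Math. Res. Not.}
\textbf{2011} (2011), 3823--3838.

\bibitem{Y17} Yamada Y., An elliptic Garnier system from interpolation,
\emph{SIGMA} \textbf{13} (2017), 069.

\end{thebibliography}
\end{document}
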